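\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\M}{\mathcal M}
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\begin{document}

\title[The curvature estimate for prescribed scalar curvature]
{A note on the curvature estimate for starshaped hypersurfaces of prescribed scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guan, Ren and Wang in Euclidean space, and then Spruck and Xiao in space forms, bounded the principal curvatures of closed starshaped 2-convex solutions of $\sigma_2(\kappa)=\psi(X,\nu)$. We derive this bound from one Cauchy--Schwarz inequality and one application of the maximum principle, with no case analysis. The proof also allows $\psi$ to vanish.
\end{abstract}

\maketitle

\section{Introduction}

Guan, Ren and Wang \cite{GRW} proved a global curvature estimate for closed, strictly starshaped, 2-convex hypersurfaces of $\mathbb R^{n+1}$ satisfying
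\[
\sigma_2(\kappa)=\psi(X,\nu).
\]
Spruck and Xiao \cite{SX} found a shorter proof, valid in space forms, and to our knowledge theirs has remained the simplest. It estimates the largest principal curvature by means of the concavity of $\sigma_2^{1/2}$ and an inequality of Andrews and Gerhardt. It splits into two cases according to the smallest curvature, and in one of them it further splits the indices into two classes.

In this note we prove the same estimate, Theorem \ref{main} below, without any of these steps. We put the mean curvature $H$, which is smooth, in place of the largest curvature in the test function of \cite{SX}. A single Cauchy--Schwarz inequality then handles the third order terms. It shows that the harmful gradient term in the $k$th principal direction survives only with the weight
\[
\theta_k=\frac{3\kappa_k^2}{H^2+2\kappa_k^2}.
\]
The bounds $\theta_k\le1$ and $\theta_k\le3\kappa_k^2/H^2$ hold in every direction, and together they do the work of the case analysis.

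Several ingredients come from earlier work. The operator $L$ below and the formula for $LH$ are those of Cheng and Yau \cite{CY}. We use the symmetry of $\nabla h$ as Schoen, Simon and Yau \cite{SSY} did for minimal hypersurfaces. Guan and Lu \cite{GLu} applied the maximum principle to $\log H+\beta\Phi$ for isometric immersions with $\sigma_2\ge0$, where the intrinsic curvature is bounded. Our inequality \eqref{key} is a weak relative of the almost Jacobi inequality of Shankar and Yuan \cite{SY}; see also \cite{Fan,FS}. The closest result is that of Qiu and Yan \cite[\S4.1]{QY}, for interior estimates when $\sigma_2=1$. They use the projection argument of \cite{SY} to sort the directions into good and bad ones, and absorb the bad ones into the term called $S$ below. We absorb into the same term. What we add is the weight $\theta_k$, which makes both the projection and the sorting unnecessary. For warped products see \cite{CLW}, and for recent results on $\sigma_k$ with $2k\ge n$ see \cite{Yan,Yang}.

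\section{Prescribed scalar curvature}

Let $n\geq2$. In polar coordinates $(z,\rho)\in\mathbb S^n\times[0,a)$, the space form $N^{n+1}(K)$ has the metric $d\rho^2+\phi^2(\rho)\,dz^2$, where $\phi=\rho$, $\sinh\rho$, $\sin\rho$ for $K=0,-1,1$ respectively. As in \cite{SX}, we take $a=\infty$ if $K\le0$ and $a=\pi/2$ if $K=1$. Thus $\phi'>0$.

Let $\M=\{(z,\rho(z)):z\in\mathbb S^n\}$ be a $C^4$ radial graph, with position $X$, outer unit normal $\nu$, second fundamental form $h$ and mean curvature $H=\sum\kappa_i$. We compute at a point, in an orthonormal basis $e_1,\dots,e_n$ with $h_{ij}=\kappa_i\delta_{ij}$. We write $H_k$, $u_{ii}$, $h_{ijk}$, and so on, for covariant derivatives on $\M$. By the Codazzi equations, $h_{ijk}$ is symmetric in all three indices.

We need two classical facts about hypersurfaces in space forms. Put $V=\phi\,\partial_\rho$ and
\[
\Phi=\int_0^\rho\phi(r)\,dr,\qquad
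u=\langle V,\nu\rangle=\frac{\phi^2}{\sqrt{\phi^2+|\nabla'\rho|^2}},
\]
where $\nabla'$ is the gradient on $\mathbb S^n$. The field $V$ is the ambient gradient of $\Phi$, and its ambient derivative is $\phi'\,\mathrm{Id}$. Hence (see \cite{GLi})
\begin{equation}\label{support}
\Phi_{ii}=\phi'-u\kappa_i,\qquad u_i=\kappa_i\Phi_i,\qquad
u_{ii}=\sum_kh_{iik}\Phi_k+\phi'\kappa_i-u\kappa_i^2 .
\end{equation}
The second fact is Simons' identity (see \cite{CY}):
\begin{equation}\label{simons}
\tfrac12\Delta|h|^2=|\nabla h|^2+\sum_i\kappa_iH_{ii}
+H\sum_i\kappa_i^3-|h|^4+K(n|h|^2-H^2).
\end{equation}

The equation we consider is
\begin{equation}\label{eq}
\sigma_2(\kappa)=\tfrac12\big(H^2-|h|^2\big)=\psi(X,\nu).
\end{equation}
Here $\psi$ is a $C^2$ function on a neighborhood of $\{(X,\nu):X\in\M\}$ in the unit tangent bundle of $N^{n+1}$, and $|\psi|_{C^2}$ is taken in a fixed smooth metric on that bundle. The symbols $\psi_k$, $\nabla\psi$ and $\Delta\psi$ refer to the composite function $\psi(X,\nu)$ on $\M$. Set
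\[
L=(Hg^{ij}-h^{ij})\nabla_{ij},\qquad T_i=H-\kappa_i,\qquad S=\sum_iT_i\kappa_i^2 .
\]
Then $Lf=\sum T_if_{ii}$, $\sum T_i=(n-1)H$ and $\sum T_i\kappa_i=2\psi$. One derivative of \eqref{eq} gives
\begin{equation}\label{first}
\sum_iT_ih_{iik}=HH_k-\sum_i\kappa_ih_{iik}=\psi_k,
\end{equation}
so by \eqref{support},
\begin{equation}\label{LPhi}
L\Phi=(n-1)\phi'H-2u\psi,\qquad
Lu=\langle\nabla\psi,\nabla\Phi\rangle+2\phi'\psi-uS.
\end{equation}
The Laplacian of \eqref{eq} is $H\Delta H+|\nabla H|^2-\frac12\Delta|h|^2=\Delta\psi$. Inserting \eqref{simons} and $\sum\kappa_i^3=H|h|^2-S$, we get
\begin{equation}\label{LH}
LH=|\nabla h|^2-|\nabla H|^2-HS+\Delta\psi+2\psi|h|^2+K(n|h|^2-H^2).
\end{equation}

\begin{theorem}\label{main}
Let $\M\subset N^{n+1}(K)$ be a $C^4$ radial graph over $\mathbb S^n$ that solves \eqref{eq}, with $H\ge0$ and $\psi\ge0$. If $0<R_1\le\rho\le R_2<a$ and $|\rho|_{C^1}\le R_3$, then
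\[
\max_{\M}|\kappa_i|\le C,\qquad 1\le i\le n,
\]
where $C$ depends only on $n$, $R_1$, $R_2$, $R_3$ and $|\psi|_{C^2}$.
\end{theorem}

This contains \cite[Theorem 2.1]{SX}. There $\M$ is 2-convex, that is, $H>0$ and $\sigma_2>0$, and the constant depends on $|\bar\psi|_{C^2}$, where $\psi=\binom n2\bar\psi^2$. That norm controls $|\psi|_{C^2}$. Writing $\psi$ as a function of $(V,\nu)$, as in \cite{SX}, is a smooth change of variables, because $\phi'>0$.

\begin{proof}
The letters $C$, $c$ and $\delta$ denote positive constants depending only on the quantities listed in the theorem, and $C$ may change from line to line. The bounds on $\rho$ give
\[
2\delta\le u\le C,\qquad c\le\phi'\le C,\qquad 0\le\Phi\le C,\qquad|\nabla\Phi|\le C.
\]
Since $\psi\ge0$, equation \eqref{eq} gives $|h|\le H$. Therefore
\[
0\le T_i\le2H,\qquad S\ge0,
\]
and it is enough to bound $H$.

We work at points where $H\ge1$. Realize $N^{n+1}$ as Euclidean space, the unit sphere or the hyperboloid, so that $X$ and $\nu$ are vector valued. The Gauss, Weingarten and Codazzi equations give
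\begin{gather*}
X_i=e_i,\qquad \nu_i=\kappa_ie_i,\\
\Delta X=-H\nu-nKX,\qquad\Delta\nu=\nabla H-|h|^2\nu-KHX.
\end{gather*}
The vectors $X,\nu,e_i$ are bounded in terms of $R_2$, so the chain rule yields
\begin{equation}\label{chain}
|\nabla\psi|\le CH,\qquad|\Delta\psi|\le C(H^2+|\nabla H|).
\end{equation}

We first estimate the third order terms in \eqref{LH}. By \eqref{first} and the Cauchy--Schwarz inequality, for each $k$,
\[
(HH_k-\psi_k)^2=\Big(\sum_i\kappa_ih_{iik}\Big)^2
\le\Big(\kappa_k^2+\frac13\sum_{i\ne k}\kappa_i^2\Big)
\Big(h_{kkk}^2+3\sum_{i\ne k}h_{iik}^2\Big).
\]
The first factor on the right is at most $(H^2+2\kappa_k^2)/3$. The second factors add up, over $k$, to at most $|\nabla h|^2$, because $h_{iik}=h_{iki}=h_{kii}$. Put
\[
\theta_k=\frac{3\kappa_k^2}{H^2+2\kappa_k^2}\in[0,1],
\qquad\text{so that}\qquad
\frac{3H^2}{H^2+2\kappa_k^2}=3-2\theta_k.
\]
Dividing by $(H^2+2\kappa_k^2)/3$, summing over $k$ and using \eqref{chain}, we find
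\[
|\nabla h|^2\ge\sum_k(3-2\theta_k)\Big(H_k-\frac{\psi_k}H\Big)^2
\ge|\nabla H|^2+2\sum_k(1-\theta_k)H_k^2-C|\nabla H|.
\]
Let $b=\log H$. Then $2H_k^2\ge HT_kb_k^2$, so \eqref{LH} and \eqref{chain} give
\begin{equation}\label{key}
Lb=\frac{LH}{H}-\sum_kT_kb_k^2\ \ge\ -\sum_k\theta_kT_kb_k^2-S-C(H+|\nabla b|).
\end{equation}

Now let $x_0$ be a maximum point on $\M$ of
\[
W=\frac{He^{\beta\Phi}}{u-\delta},
\]
where $\beta\ge1$ is to be chosen. Until it is chosen, $C$ does not depend on $\beta$. We may assume $H(x_0)\ge\beta$, since otherwise $H(x_0)$ is already bounded. Write $w=\log(u-\delta)$. At $x_0$,
\[
b_k=w_k-\beta\Phi_k,\qquad w_k=\frac{\kappa_k\Phi_k}{u-\delta}.
\]
Hence $|\nabla b|+|\nabla w|\le CH$, and
$b_k^2-w_k^2=-\beta\Phi_k(b_k+w_k)\le C\beta H$.
Since $\theta_k\le1$ and $\theta_k\le3\kappa_k^2/H^2$, it follows that
\[
\theta_kb_k^2\le\theta_kw_k^2+C\beta H\theta_k\le w_k^2+\frac{C\beta}{H}\kappa_k^2 .
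\]
Thus \eqref{key}, \eqref{LPhi} and \eqref{chain} give, at $x_0$,
\begin{align*}
Lb&\ge-\sum_kT_kw_k^2-\Big(1+\frac{C\beta}H\Big)S-CH,\\
-Lw&\ge\sum_kT_kw_k^2+\frac{u}{u-\delta}\,S-CH,\\
\beta L\Phi&\ge c\beta H-CH,
\end{align*}
where the last line uses $\beta\le H$. Adding the three lines, we obtain
\[
0\ge L\log W\ge\Big(\frac{\delta}{u-\delta}-\frac{C\beta}H\Big)S+(c\beta-C)H.
\]
Fix $\beta=1+C/c$, with $C$ as in this inequality, so that the last term is positive. As $S\ge0$, the coefficient of $S$ must be negative, which means $H<C\beta(u-\delta)/\delta$ at $x_0$. This bounds $W(x_0)=\max_\M W$, and hence $H$ on all of $\M$.
\end{proof}

\end{document}
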